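# Bag Equivalence for the Positive Calculus of Relations with Transitive Closure and for Regular Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the equational theory of the positive calculus of relations with transitive closure (PCoR\*) is EXPSPACE-complete when terms count their matches. Here terms denote matrices: union is sum, composition is matrix product, intersection is Hadamard product, and star is the sum of all powers, which may be infinite. The result holds for inputs with entries in $\{0,1\}$ (bag-set semantics), in $\mathbb N$ (bag semantics), and in $\mathbb R_{\ge0}$. It extends to nested conjunctive regular path queries, and it gives 2EXPSPACE-completeness for regular queries. Thus bag equivalence of these recursive languages is decidable, with the same complexity as set equivalence, which it contains as a special case. We also decide equivalence under trail semantics, and identities of matrix expressions with Hadamard products and resolvents.

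The proof compares two infinite series of graphs up to isomorphism. We show that a minimal graph on which they differ has bounded degree, and we define derivatives on graphs that count isomorphisms with finitely many states.

## 1. Introduction

We study *the positive calculus of relations with transitive closure* (PCoR\*) [Pou18]. Its operators are identity, empty, universality, composition, union, intersection, converse and star. Over binary relations, its equational theory is EXPSPACE-complete. Brunet and Pous [BP17] proved this for identity-free Kleene lattices, and Nakamura [Nak17, Nak25] for the full calculus. In database theory the corresponding languages are conjunctive two-way regular path queries [CDLV00] and the more general *regular queries*, whose containment problem is 2EXPSPACE-complete [RRV17].

These results only record whether a match exists. Languages such as SQL and Cypher [F+18] also record how many matches there are. The operators of PCoR\* then become those of linear algebra [BGVW19]. Counting changes the theory, especially in the presence of recursion [ALM26]. Laws such as $(a^*b^*)^*=(a+b)^*$ fail, and homomorphisms no longer characterize validity. Containment becomes undecidable for unions of conjunctive queries [IR95], and even for conjunctive queries [Dio26].

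Equivalence is understood in two fragments. For Kleene algebra terms, it comes down to equivalence of weighted automata [Sch61]. Without star, it is isomorphism of finite multisets of graphs [Lov67, CV93, CNS07]. To our knowledge, no decision procedure was known when iteration and conjunction are both present, even for conjunctive regular path queries.

Our main result settles this problem. Call two queries *$K$-equivalent* if they return the same multiplicities on all inputs with weights in $K$. The *regular formulas* of Section 2 are the nested conjunctive regular path queries with unions, over relations of any arity.

**Theorem 1.1.** *Let $K$ be $\{0,1\}$, $\mathbb N$ or $\mathbb R_{\ge0}$. Then $K$-equivalence is EXPSPACE-complete for PCoR\* terms and for regular formulas. It is 2EXPSPACE-complete for regular queries.*

Multiplication by $\mathsf 1^*$ turns every nonzero entry into $\infty$. So the upper bounds contain those for set semantics, and the lower bounds are inherited from set semantics. The upper bounds are the new part.

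A query denotes a series of graphs. We first reduce equivalence to the following question: do two such series have the same coefficients on all graphs where the queries do not diverge (Proposition 3.2)? The coefficients belong to isomorphism classes, and two queries may build the same graph in unrelated orders. The natural approach is to count isomorphisms with a weighted automaton that reads a path decomposition. This fails for two reasons.

First, a vertex may carry arbitrarily many interchangeable pieces. The term $(a\cap\mathsf 1)^*$ builds the bouquet of $m$ loops once, but with $m!$ isomorphisms, and no weighted automaton grows so fast. We show that the dependence on the pieces at one vertex is a rational function of bounded degree. Consequently, a minimal graph on which two series differ has bounded degree (Theorem 4.3). On such graphs, derivatives do count isomorphisms with finitely many states (Theorem 5.2).

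Second, a term such as $(a\top b)^*$ produces arbitrarily many connected components, which are again interchangeable and whose number cannot be bounded in the same way. We move these components into exponentially many scalar parameters (Proposition 4.2). We then describe the possible values of the parameters by a Gram matrix that automata can compute (Lemma 6.2).

### Outline

Section 2 defines the queries and their graph series. Section 3 reduces equivalence to a problem about coefficients. Section 4 gives a normal form, and Section 5 defines derivatives for it. Section 6 contains the decision procedure. Section 7 derives Theorem 1.1 and treats other semantics. Section 8 proves the degree theorem. Section 9 discusses related and future work.

## 2. Preliminaries

We write $[k]$ for $\{1,\dots,k\}$ and compute in $[0,\infty]$ with $0\cdot\infty=0$. For an input of size $n$, *exponential* means at most $2^{n^{O(1)}}$, and *doubly exponential* means at most $2^{2^{n^{O(1)}}}$.

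**Graphs.** A *signature* $\Gamma$ is a finite set of symbols with positive arities. A *graph* has finite sets of vertices and edges. Each edge has a label $a\in\Gamma$ and a tuple of vertices whose length is the arity of $a$. Vertices may repeat in a tuple. Edges with the same label and tuple are *parallel*. Merging parallel edges of $G$ gives $\sigma G$, and $G$ is *simple* if $G=\sigma G$.

The *size* of a graph is its number of vertices and edges. The *degree* of a vertex is the number of incident edges, and the degree of a graph is its largest vertex degree. An isomorphism consists of bijections on vertices and on edges, and $\operatorname{aut}(G)$ counts automorphisms. We write $G\to H$ if there is a homomorphism. Connected graphs are nonempty, and $\bullet$ is the graph with one vertex and no edge.

A graph may have a tuple of *terminals*, which need not be distinct. Series composition of two-terminal graphs is written $\circ$. Its unit $I$ has one vertex and no edge.

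**Graph series.** A *series* is a formal, possibly infinite, integer combination of isomorphism classes of graphs. With disjoint union as product, series without terminals form a power series ring. It has one variable $y_H$ for each connected graph $H$, and its monomials are the graphs. Series with terminals are defined likewise, and gluing operations extend linearly.

**Structures.** Throughout, $K$ is $\{0,1\}$, $\mathbb N$ or $\mathbb R_{\ge0}$. A *$K$-structure* $\mathfrak A$ has a finite nonempty universe and assigns a weight $a^{\mathfrak A}(\vec v)\in K$ to each symbol $a$ and tuple $\vec v$. Its *support* is the simple graph of tuples of nonzero weight. We put
$$\hom(G,\mathfrak A)=\sum_h\ \prod_{a(\vec v)\text{ an edge of }G}a^{\mathfrak A}(h(\vec v)),$$
where $h$ ranges over maps from the vertices of $G$ to the universe.

### 2.1 Regular formulas and PCoR\* terms

*Regular formulas* are given by
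$$\varphi::=0\mid a(\vec x)\mid x=y\mid\varphi+\varphi\mid\varphi\cdot\varphi\mid\textstyle\sum_x\varphi\mid[\varphi]^*_{u,v}(x,y).$$
In the last case, $u\ne v$ and $\varphi$ has no free variables other than $u,v$.

Under an assignment in $\mathfrak A$, a formula has a value $[\![\varphi]\!]_{\mathfrak A}\in[0,\infty]$. Atoms give their weights, equalities give $0$ or $1$, and sums and products are arithmetic. The value of $[\varphi]^*_{u,v}(x,y)$ is the $(x,y)$-entry of $\sum_{m\ge0}M^m$, where $M$ is the matrix of $\varphi(u,v)$.

We write $\varphi\equiv_K\psi$ if the values agree in all $K$-structures under all assignments. Allowing infinite universes, or the weight $\infty$ when $K\neq\{0,1\}$, does not change this relation, since all operations preserve directed suprema.

A PCoR\* term $t$ translates to a formula $t(x,y)$ of linear size. Intersection becomes product, composition becomes $\sum_z t(x,z)\cdot s(z,y)$, and converse swaps the variables. The constants $\mathsf 1$ and $\top$ become $x=y$ and $x=x$.

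A *regular query* [RRV17] is a nonrecursive Datalog program whose rules may use transitive closures of binary predicates. We also allow equalities. Its value is that of the regular formula obtained by unfolding the program, with alternative rules added. This formula has exponential size.

**Example 2.1.** The following hold for all three choices of $K$:
$$(a+b)^*=a^*(ba^*)^*,\qquad ((a\cap b)c)\cap\mathsf 1=(a(b^\smile\cap c))\cap\mathsf 1,\qquad \top(a\top)^*(b\top)^*=\top(b\top)^*(a\top)^*.$$
The equation $(a\cap\mathsf 1)^*(a\cap\mathsf 1)^*=(a\cap\mathsf 1)^*$ holds for $\mathbb N$ but not for $\mathbb R_{\ge0}$. The equation $a\cap a=a$ holds only for $\{0,1\}$.

### 2.2 An alternative semantics: graph series

Let $\vec x$ be a tuple of distinct variables containing the free variables of $\varphi$. Each *derivation* $\tau$ of $\varphi$ has a graph $G_\tau$ with terminals $\vec x$:

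- The formula $0$ has no derivation.
- An atom has one derivation, whose graph has the corresponding edge. An equality has one, whose graph identifies two terminals.
- A derivation of a sum is a derivation of one summand.
- A derivation of a product is a pair of derivations. Their graphs are glued along the terminals.
- A derivation of $\sum_y\varphi$ is a derivation of $\varphi$, and $y$ ceases to be a terminal.
- A derivation of $[\varphi]^*_{u,v}(x,y)$ is a sequence $\tau_1,\dots,\tau_m$ of derivations of $\varphi(u,v)$, with $m\geq0$. The graph $G_{\tau_1}\circ\dots\circ G_{\tau_m}$ is glued between $x$ and $y$.

The $\tau_i$ in the last case, at any depth, are the *steps* of the derivation. For closed $\varphi$, every $G_\tau$ is nonempty, and distributivity gives
$$[\![\varphi]\!]_{\mathfrak A}=\sum_\tau\hom(G_\tau,\mathfrak A).\tag{1}$$

A step is *edgeless* if its graph has no edge, *trivial* if its graph is $I$, and a *loop* if its two terminals coincide. A derivation is *proper* if it has no trivial step, and *reduced* if it has no loop step. Reduced derivations are proper.

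A composition of $m$ nontrivial steps has size at least $m+1$. A composition of $m$ non-loop steps has at least $m-1$ non-terminal vertices. Gluing never merges non-terminal vertices. Hence a formula has finitely many proper derivations of each graph size, and finitely many reduced derivations with each number of vertices.

A *signed formula* may also use $-\varphi$, which reverses the sign of every derivation. For a closed signed formula $\theta$, define:

- $c_\theta(G)$, the signed number of proper derivations with $G_\tau\cong G$;
- $\bar c_\theta(G)$, the signed number of reduced derivations with $\sigma G_\tau\cong G$.

A *match* of a closed formula $\chi$ in $G$ is a derivation $\tau$ with a homomorphism $G_\tau\to G$. Let $\mathrm{Av}(\chi)$ be the class of graphs that *avoid* $\chi$, that is, have no match of $\chi$. If $H\to G$ and $G\in\mathrm{Av}(\chi)$, then $H\in\mathrm{Av}(\chi)$.

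The following theorem is the core of the paper. It is proved in Section 6.

**Theorem 2.2.** *Given a closed signed formula $\theta$ and a closed formula $\chi$, one can decide in exponential space whether $c_\theta$ vanishes on $\mathrm{Av}(\chi)$, and whether $\bar c_\theta$ does.*

## 3. From Equivalence to Coefficients

Let $\vec x$ be a nonempty tuple containing the free variables of $\varphi$ and $\psi$, and let $r$ be a fresh symbol. Then $\varphi\equiv_K\psi$ iff $\sum_{\vec x}r(\vec x)\varphi\equiv_K\sum_{\vec x}r(\vec x)\psi$, because $r$ can be the indicator of one tuple. So we consider closed formulas.

We define a formula $\Delta\varphi$ of polynomial size that detects divergence. It is $0$ for $0$, atoms and equalities. The operator $\Delta$ commutes with $+$ and $\sum_x$, and
$$\Delta(\varphi\psi)=\Delta\varphi\cdot\psi+\varphi\cdot\Delta\psi,\qquad
\Delta([\varphi]^*(x,y))=\sum_{u,v}[\varphi]^*(x,u)\cdot(\Delta\varphi+B_\varphi)\cdot[\varphi]^*(v,y).$$
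For $K\subseteq\mathbb N$, let $B_\varphi=\varphi(u,v)\cdot[\varphi]^*(v,u)$. For $K=\mathbb R_{\ge0}$, let $B_\varphi$ be $\varphi$ with all relational atoms replaced by $0$.

**Lemma 3.1.** *Let $\varphi$ be closed and let $\mathfrak A$ be a $K$-structure with support $G$.*

1. *If $G\notin\mathrm{Av}(\Delta\varphi)$, then $[\![\varphi]\!]_{\mathfrak A}=\infty$.*
2. *If $G\in\mathrm{Av}(\Delta\varphi)$ and $K\subseteq\mathbb N$, then $\varphi$ has finitely many matches in $G$, and their derivations are reduced.*
3. *If $G\in\mathrm{Av}(\Delta\varphi)$ and $K=\mathbb R_{\ge0}$, then no match in $G$ has an edgeless step. Moreover, $[\![\varphi]\!]_{\mathfrak A}$ is finite when the weights on $G$ are small enough.*

*Proof.* Let $K\subseteq\mathbb N$. By induction on formulas, $\Delta\varphi$ has a match iff some match of $\varphi$ contains a nonempty sequence of consecutive steps that starts and ends at the same vertex of $G$. Repeating this sequence gives infinitely many matches of weight at least $1$. If there is no such sequence, then there is no loop step, and every star takes fewer steps than $G$ has vertices.

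Let $K=\mathbb R_{\ge0}$. By induction, $\Delta\varphi$ has a match iff some match of $\varphi$ has an edgeless step. After that step we can insert any number of copies of it, mapped entirely to its end vertex. This gives infinitely many matches of the same positive weight.

Suppose there is no such match. Each edge of a derivation lies in at most $|\varphi|$ steps, so a derivation with $e$ edges and no edgeless step has $O(e+1)$ nodes. Hence there are at most $C^{e+1}$ matches with $e$ edges, where $C$ depends on $\varphi$ and $G$. So (1) converges for small weights. ∎

The coefficient extraction in the next proof follows Lovász [Lov67].

**Proposition 3.2.** *For closed $\varphi,\psi$, we have $\varphi\equiv_K\psi$ iff*

- (a) $\mathrm{Av}(\Delta\varphi)=\mathrm{Av}(\Delta\psi)$, *and*
- (b) $c_{\varphi-\psi}$ *vanishes on this class, with $\bar c$ in place of $c$ when $K=\{0,1\}$.*

*Proof.* Assume (a) and (b). If the support of $\mathfrak A$ is outside the class, both values are $\infty$. Otherwise only graphs in the class contribute to (1), and only proper derivations do. So both values equal $\sum_Hc_\varphi(H)\hom(H,\mathfrak A)$. For $K=\{0,1\}$, only reduced derivations contribute and $\hom(H,\mathfrak A)=\hom(\sigma H,\mathfrak A)$, so the same argument applies to $\bar c$.

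Conversely, assume $\varphi\equiv_K\psi$. By Lemma 3.1, a nonempty graph $G$ avoids $\Delta\varphi$ iff $\varphi$ is finite on some $K$-structure with support $\sigma G$. This gives (a).

Let $G$ be a nonempty graph in the class. Take positive integers $n_v$ for its vertices and weights $x_e$ for its edges. Let $G(\vec n,\vec x)$ have $n_v$ copies of each vertex $v$. The $a$-weight of a tuple is the sum of $x_e$ over the $a$-edges $e$ on its projection to $G$. The support of this structure maps to $G$.

The function $\hom(H,G(\vec n,\vec x))$ is a polynomial. It is homogeneous in $\vec x$, of degree the number of edges of $H$. Its coefficient at $\prod_vn_v\prod_ex_e$ is the number of isomorphisms from $H$ to $G$. Consider
$$\sum_Hc_{\varphi-\psi}(H)\hom(H,G(\vec n,\vec x)).\tag{2}$$

For $K=\mathbb N$, this is a finite sum that vanishes at all positive integer points, so it is the zero polynomial. For $K=\mathbb R_{\ge0}$ and fixed $\vec n$, it is a convergent power series that vanishes for small positive $\vec x$. So each of its homogeneous parts vanishes for all $\vec n$, and each part is a finite sum. In both cases, the coefficient above gives $c_{\varphi-\psi}(G)\operatorname{aut}(G)=0$.

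For $K=\{0,1\}$, suppose (b) fails. Take a counterexample $G$ with the fewest edges; it is simple. Put all $x_e=1$ in (2), with $\bar c$ in place of $c$. Only spanning subgraphs of $G$ contribute to the coefficient at $\prod_vn_v$. By minimality, this coefficient is $\bar c_{\varphi-\psi}(G)\operatorname{aut}(G)\ne0$, a contradiction. ∎

Condition (a) is also an instance of Theorem 2.2.

**Lemma 3.3.** *Let $\chi,\chi'$ be closed and let $z$ be a fresh unary symbol. Obtain $\theta$ from $\chi'$ by multiplying the body $\varphi(u,v)$ of every star by $z(u)$. Then $\mathrm{Av}(\chi)\subseteq\mathrm{Av}(\chi')$ iff $c_\theta$ vanishes on $\mathrm{Av}(\chi)$.*

*Proof.* All derivations of $\theta$ are proper and have positive sign. Their graphs are those of $\chi'$ with added $z$-edges, and these edges do not affect avoidance of $\chi$ or $\chi'$. So both sides say that no graph of a derivation of $\chi'$ avoids $\chi$. ∎

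## 4. Connected Programs

We now rewrite a formula so that iteration produces only connected graphs. All other components become scalar coefficients.

**Definition 4.1.** A *connected program* is a sequence of definitions of *scalars* and *predicates*, each referring only to earlier ones. A *body* is a connected graph with at least one edge and with zero, one or two distinct terminals. Its edges are labelled by symbols of $\Gamma$ or by predicates.

A predicate $P$ has arity $1$ or $2$ and a positive *level*. It is given by a combination $\beta_P=\sum_i\lambda_iq_i$ of bodies with that many terminals. The $\lambda_i$ are scalars, and the $q_i$ use only predicates of lower level. The predicate is either

- *plain*, meaning $P=\beta_P$, or
- *iterated*, meaning $P=\beta_P+\beta_P\circ\beta_P+\cdots$.

For arity $1$, the operation $\circ$ glues at the terminal.

A scalar is a series without terminals, of one of the following forms:

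- an integer, or $y_\bullet$;
- the sum or product of two scalars;
- the inverse of a scalar with constant term $1$;
- the value of a body without terminals. We call this a *graph scalar*.

An *expansion* of a graph with predicate edges is a way of replacing these edges until only $\Gamma$-edges remain. A plain edge is replaced by one of its bodies. An iterated edge is replaced by the composition of a nonempty sequence of its bodies. The *weight* of the expansion is the product of the coefficients used.

Replacement never merges existing vertices. Expansions of a body are connected, and there are finitely many with each number of edges.

Let $\vec\xi=(\xi_1,\xi_2,\dots)$ list the scalars, and let $J$ index the graph scalars. For $j\in J$, let $q_j$ be the defining body. Then
$$\xi_j=\sum_{H\text{ connected}}\omega_j(H;\vec\xi)\,y_H,\tag{3}$$
where $\omega_j(H;\vec\xi)$ is the total weight of the expansions of $q_j$ isomorphic to $H$. We regard it as a polynomial in $\xi_1,\dots,\xi_{j-1}$.

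For example, the series of $(a\top b)^*$ is $I+(1-\xi)^{-1}G$. Here $G$ consists of an $a$-edge leaving the first terminal and a disjoint $b$-edge entering the second. The graph scalar $\xi$ is the path labelled $ba$.

**Proposition 4.2.** *From a closed signed formula $\theta$ of size $n$, one can construct in exponential time a connected program whose last scalar is $\sum_Gc_\theta(G)\,G$. It has $O(n)$ levels and bodies of size $O(n)$.*

*The same holds for the signed sum of the graphs of reduced derivations. In that case the program has no iterated unary predicate.*

*Proof.* For each subformula $\varphi$ with terminals $\vec x$, we express the signed sum of the graphs of its proper derivations as $\sum_{i\le R}\lambda_iq_i$. Here $R\le8^{|\varphi|}$, the $\lambda_i$ are scalars, and each $q_i$ is a graph over $\Gamma$ and the predicates. Every component of $q_i$ contains a terminal, and $q_i$ has $O(|\varphi|)$ edges and non-terminal vertices.

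Zero, atoms, equalities, signs and sums are immediate. Products are multiplied out. For $\sum_y$, drop the terminal $y$. A component that loses its last terminal is either $\bullet$ or a body without terminals, and we move it into the coefficient.

Consider the star of $\varphi(u,v)$. Sort the summands for $\varphi$ as
$$\lambda I+\alpha+\beta+\sum_{i\le R'}p_i\times r_i.$$
The part $\alpha$ combines bodies in which $u$ and $v$ coincide, and $\beta$ combines bodies in which they are distinct. In the remaining $R'\le R$ summands, $u$ and $v$ lie in different components. Thus $p_i$ and $r_i$ are scalar multiples of connected one-terminal graphs, and $\times$ denotes disjoint union.

Trivial steps contribute the constant term $\lambda_0$ of $\lambda$. In a proper derivation with graph $I$, every star takes at most one step. So $\lambda_0$ can be computed by listing at most $2^{|\varphi|}$ derivations. We subtract $\lambda_0I$ and put $\kappa=(1-\lambda+\lambda_0)^{-1}$. Scalars are central, so
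$$((\lambda-\lambda_0)I+X)^*=\kappa\,(\kappa X)^*.$$
After absorbing $\kappa$ into the coefficients, we may therefore assume that the term in $I$ is absent.

Let $U$ be the iterated unary predicate given by $\alpha$. Let $V$ be the iterated binary predicate given by $\beta\circ(I+U)$. Then
$$L:=(\alpha+\beta)^*=\alpha^*\circ(\beta\circ\alpha^*)^*=(I+U)\circ(I+V).$$

Write $Lp$, $rL$ and $rLp$ for the results of gluing one-terminal series to the ends of $L$ and dropping the glued terminals. The entries $Z_{ij}=r_iLp_j$ are scalars without constant term. Grouping each sequence of steps by its disconnected steps gives the Woodbury identity
$$\Big(\alpha+\beta+\sum_ip_i\times r_i\Big)^*=L+\sum_i(Lp_i)\times\Big(\sum_j\big((1-Z)^{-1}\big)_{ij}\,r_jL\Big).$$
Gaussian elimination computes $(1-Z)^{-1}$ with $O(R^3)$ scalar operations. Every pivot has constant term $1$.

Each of the two factors around $\times$ is a scalar multiple of $\bullet$ plus a combination of one-terminal bodies. We name that combination by a plain unary predicate. The star now has at most $4+4R$ summands, each with at most two edges, and we have used three new levels. Gluing these summands between $x$ and $y$ finishes the induction.

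For reduced derivations, note that loop steps contribute exactly $\lambda I+\alpha$. We discard this part, so $U$ is not needed. ∎

Fix the resulting program. Let it have $d$ levels, at most $m$ predicates, and bodies of size at most $\ell$. Put
$$\delta=(2\ell)^{d+1},\qquad D=\delta\,(m\delta+1)^d.$$
Both numbers are exponential. The following theorem is proved in Section 8.

**Theorem 4.3 (Degree theorem).**

1. *If there is no iterated unary predicate, every expansion of a body has degree at most $\delta$.*
2. *Let $\vec\xi$ and $(z_j)_{j\in J}$ be any rational vectors, and put $f(H)=\sum_{j\in J}z_j\,\omega_j(H;\vec\xi)$. If $f(H)\neq0$ and $f$ vanishes on all proper subgraphs of $H$, then $H$ has degree at most $D$.*

We treat the two parts of Theorem 2.2 together.

- In the *multigraph case*, we use the first program of Proposition 4.2. Its last scalar is $F=\sum_Gc_\theta(G)\,G$.
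- In the *simple case*, we use the second program and apply $\sigma$ to all scalars. By Theorem 4.3(1), every scalar has finitely many terms with each number of vertices, and $\sigma$ is a ring homomorphism on such series. The last scalar becomes $F=\sum_G\bar c_\theta(G)\,G$. Equation (3) remains true when we redefine $\omega_j(H;\vec\xi)$ as the total weight of the expansions $E$ with $\sigma E\cong H$.

## 5. Counting Derivatives on Graphs

### 5.1 Words for graphs

Let $k=(d+1)\ell$, and call the elements of $[k]$ *names*. We use *edge letters* $a(i_1,\dots,i_r)$, with $a\in\Gamma$ and $i_1,\dots,i_r\in[k]$, and letters $\nu_i$ for $i\in[k]$.

A word $w$ builds a graph $G(w)$. Initially there are $k$ vertices, one with each name. An edge letter adds an edge on the currently named vertices. The letter $\nu_i$ creates a vertex and moves the name $i$ to it. Let $H(w)$ be $G(w)$ without its isolated vertices.

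Every expansion $E$ of a body $q_j$ is isomorphic to some $H(w)$. To see this, traverse the expansion depth first, taking the bodies of each iteration from left to right. Only the vertices of at most $d+1$ nested bodies need names at any time. Omitting repeated edges gives a word for $\sigma E$.

### 5.2 Derivatives

A *state* $\mu$ is a graph over $\Gamma$ and the predicates, together with a partial injection from names to vertices. A vertex in its range is *pinned*. We require all isolated vertices to be pinned.

An *embedding* of an expansion $E$ of $\mu$ into $G(w)$ consists of an injection on vertices and a compatible bijection on edges. It must send the vertex pinned by $i$ to the initial vertex named $i$. Define
$$\operatorname{val}(\mu,w)=\sum_E\operatorname{weight}(E)\cdot\#\{\text{embeddings of }E\text{ into }G(w)\}.$$
If $\mu=q_j$ has no pins, embeddings are exactly the isomorphisms from $E$ to $H(w)$.

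To *expose* an edge of a state, choose an edge and proceed as follows.

- If it is a $\Gamma$-edge, stop.
- If it has a plain label $P$, replace it by a body $q$ of $P$.
- If it has an iterated label $P$, replace it by one of $q$, $P\circ q$, $q\circ P$, $P\circ q\circ P$, for a body $q$ of $P$.

In the last two cases, multiply the weight by the coefficient of $q$, and continue with an edge of this copy of $q$. The process ends after at most $d$ replacements. We call each inserted copy of a body a *block*. The new $P$-edges next to a block are its *side edges*.

An edge of an expansion determines, at each level, the body that contains it and the sequences of bodies before and after it. So pairs (expansion of $\mu$, edge of that expansion) correspond bijectively to pairs (exposure, expansion of its result). This bijection preserves weights.

**Definition 5.1.** The *derivatives* of a state $\mu$ are the following.

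- By $a(i_1,\dots,i_r)$: expose an edge $a(v_1,\dots,v_r)$, add the pins $i_t\mapsto v_t$, and delete the edge. Discard the result if the pins do not form a partial injection. The weight is that of the exposure.
- By $\nu_i$: if $i$ pins no vertex, the derivative is $\mu$. If it pins an isolated vertex, delete that vertex. Otherwise there is no derivative. The weight is $1$.

For every letter $b$ we have
$$\operatorname{val}(\mu,bw)=\sum_{\mu'}\operatorname{weight}(\mu')\operatorname{val}(\mu',w),\tag{4}$$
where the sum runs over all ways of forming a derivative $\mu'$ by $b$. For an edge letter, this holds because exactly one edge of the expansion maps to the new edge. For $\nu_i$, it holds because the initial vertex named $i$ is isolated in $G(\nu_iw)$, while a vertex is isolated in an expansion iff it is an isolated vertex of $\mu$.

Finally, $\operatorname{val}(\mu,\varepsilon)$ is $1$ if $\mu$ has no edges, and $0$ otherwise.

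A *run* on $w$ is a sequence of derivatives along $w$ that starts at $q_j$ and ends in a state without edges. The bijections behind (4) identify runs with pairs consisting of an expansion of $q_j$ and an isomorphism from it to $H(w)$.

### 5.3 Closure property of derivatives

**Theorem 5.2.** *If $H(w)$ has degree at most $D$, then every state of a run on $w$ has at most $(\ell+3)(d+1)kD$ edges.*

*Proof.* Fix a state $\mu$ of the run. Let $\widehat G$ be obtained from $q_j$ by the replacements made so far, without deleting anything. Its edges are the *consumed* edges, which the run has deleted, and the edges of $\mu$.

Call an edge of $\mu$ *anchored* if it is incident with a pinned vertex. Distinct edges at a vertex expand to distinct edges at that vertex, and the final expansion is isomorphic to $H(w)$. So at most $kD$ edges are anchored.

An edge of $\mu$ that shares a vertex with a consumed edge is anchored. Indeed, that vertex was pinned at the time of consumption, and a pin is removed only from an isolated vertex.

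The *territory* of a block is the set of edges of $\widehat G$ that descend from its edges, including those not yet replaced. It is connected, covers all vertices of the block, and contains a consumed edge. Call the block *live* if its territory contains an edge of $\mu$. By connectivity, the territory of a live block contains an anchored edge.

The territories containing a given edge are nested, and their blocks replace predicates of strictly decreasing levels. So an edge lies in at most $d$ territories, and there are at most $dkD$ live blocks.

Every edge of $\mu$ is an edge of $q_j$, an edge of a live block, or a side edge. A side edge of a block that is not live shares a vertex with a consumed edge, so it is anchored. The total is at most $\ell+(\ell+2)dkD+kD$. ∎

Keep only the states within this bound, with vertices numbered consecutively. Each is a string of exponential length. Let $T_b(\vec\xi)$ be the matrix of derivatives by the letter $b$ on these states.

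In the simple case, replace $T_b$ for each edge letter $b$ by
$$\sum_{t=1}^{\delta}T_b^{\,t}/t!.$$

Let $T_w$ be the product of these matrices along $w$. Let $\mathbf e_j$ be the unit vector of the state $q_j$, and let $\mathbf f$ be the indicator vector of the states without edges. Put
$$g_j(w;\vec\xi)=\mathbf e_j^{\mathsf T}\,T_w(\vec\xi)\,\mathbf f.$$

**Corollary 5.3.** *Suppose that $H(w)$ has degree at most $D$ and, in the simple case, is simple. Then*
$$g_j(w;\vec\xi)=\operatorname{aut}(H(w))\cdot\omega_j(H(w);\vec\xi).$$

*Proof.* The multigraph case follows from (4) and Theorem 5.2.

In the simple case, all expansions have degree at most $\delta\le D$. So no run on any word is lost by restricting the states. The modified matrices sum over all ways of repeating each edge $e$ of $H(w)$ exactly $t_e$ times, with $1\le t_e\le\delta$, and they divide by $\prod_et_e!$. An isomorphism $\sigma E\cong H(w)$ determines the numbers $t_e$, and it lifts in exactly $\prod_et_e!$ ways. ∎

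## 6. An Automata Construction

### 6.1 An automaton for avoidance

The next lemma adapts known constructions for set semantics [CDLV00, GLL09, RRV17, Nak25], with the complementation idea of Vardi [Var89]. We include a proof for our encoding.

**Lemma 6.1.** *There is a nondeterministic automaton $\mathcal N$ that accepts $w$ iff $G(w)$ avoids $\chi$, has degree at most $D$ and, in the simple case, is simple. Its states have exponential length. Its initial states, final states and transitions can be recognized in exponential space.*

*Proof.* Degree and simplicity are checked by storing the degrees of the named vertices and the edges among them. We turn to avoidance.

*Tracks.* The *positions* of $w$ are $0,\dots,|w|$. At each position, a vertex has a *status*: "future", a name, or "past". Its sequence of statuses is its *track*, which determines the vertex. An automaton with $k+2$ states checks that a sequence is a track.

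*Facts.* We build a system of Horn rules. Each rule derives a *fact* at a position from facts at that position and its neighbours, depending on the adjacent letters or ends of the word.

For each subformula $\varphi(\vec x)$, we also build an automaton whose states assign statuses to $\vec x$. Its $\varepsilon$-transitions keep the statuses, and each may be guarded by a fact at the current position. When guards are evaluated in the least model of the rules, the accepting runs will carry exactly the tracks of the tuples at which $\varphi$ has a match.

For an atom, check the tracks and look for the required edge letter. For an equality, check that two tracks agree. Sums use union, products use the product automaton with agreeing statuses, and $\sum_y$ hides the status of $y$.

*Star.* Take the automaton for $\varphi(u,v)$, with state set $S$. For $s\in S$, introduce facts $\mathsf L_s$ and $\mathsf R_s$. They say that $s$, at this position, is reachable from an initial state at the left end, or can reach a final state at the right end, respectively. Horn rules define both.

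Consider a two-way walker whose control states are the names and the pairs $(s,+)$ and $(s,-)$. It has the following moves.

- In state $i$, it may cross a letter other than $\nu_i$ in either direction.
- It may change from $i$ to $(s,+)$ if $\mathsf L_s$ holds and $s$ gives $u$ the status $i$.
- In states $(s,+)$, it follows the transitions of the automaton for $\varphi$.
- It may change from $(s,+)$ to $i'$ if $\mathsf R_s$ holds and $s$ gives $v$ the status $i'$.
- The states $(s,-)$ behave symmetrically, following transitions backwards and exchanging $\mathsf L$ with $\mathsf R$.

The walker can travel from one named vertex to another exactly when $[\varphi]^*$ has a match between them.

Add facts $\mathsf W_{\gamma,\gamma'}$, saying that the walker can start at this position in control state $\gamma$ and return to it in state $\gamma'$. They are generated by reflexivity, stationary moves and transitivity, and by moving to a neighbour, using a $\mathsf W$-fact there, and moving back.

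Every walk consists of such returns joined by single moves in one direction. So the automaton for the star checks the tracks of $\vec x$, guesses the direction, and simulates the walker between a position where $x$ is named and one where $y$ is named. It uses $\varepsilon$-transitions guarded by $\mathsf W$-facts, and it simulates a leftward walk in reverse. It has $O((k+2)^{|\vec x|}(k+|S|))$ states. This is linear in $|S|$, so the total numbers of states and facts are exponential.

*Complementation.* Introduce the facts $\mathsf L_s$ also for the automaton of $\chi$. Then $G(w)$ avoids $\chi$ iff some assignment of sets of facts to positions is closed under the rules and has no $\mathsf L_s$ with $s$ final at the last position. The automaton $\mathcal N$ guesses these sets, remembering the last three and the letters between them. ∎

### 6.2 Eliminating the disconnected components

Let $\#=\nu_1\cdots\nu_k$. Call a strongly connected component $C$ of $\mathcal N$ *useful* if some accepting run visits it. For such a $C$, let $\rho(w)$ be the number of paths inside $C$ labelled $\#w\#$.

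Any finitely many words $w$ with $\rho(w)>0$ occur, as disjoint factors $\#w\#$, in a single accepted word. Hence Corollary 5.3 applies to each of them. Moreover,
$$\text{the disjoint union of their graphs }H(w)\text{ and }\bullet\text{ avoids }\chi.\tag{5}$$

Let $N$ be the number of states of $\mathcal N$ times the dimension of the matrices $T_b$. It is doubly exponential.

We define a straight-line program $\Pi_C$ with inputs $y_\bullet$, $\vec\eta$ and $(z_j)_{j\in J}$. It follows the scalar definitions of the connected program, except that (3) is replaced by
$$\xi_j=\sum_{|w|<N}\rho(w)\,g_j(w;\vec\xi)\sum_{l\in J}z_l\,g_l(w;\vec\eta).\tag{6}$$
The right side depends only on the inputs and on earlier scalars. We say that $\Pi_C$ *succeeds* at a point if it never inverts $0$ and its last scalar is nonzero.

**Lemma 6.2.** *The series $F$ has a nonzero coefficient at some graph in $\mathrm{Av}(\chi)$ iff, for some useful $C$, the program $\Pi_C$ succeeds at a rational point.*

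*Proof.* For a finite set $Y$ of connected graphs, let $F_Y$ be $F$ with all variables other than $y_\bullet$ and $y_H$ ($H\in Y$) set to zero. Then the sums in (3) are finite, and the scalar definitions compute a rational function with Taylor series $F_Y$. Every inverted function has value $1$ at the origin. So $F_Y\ne0$ iff this computation succeeds at some rational point.

($\Leftarrow$) Let $\Pi_C$ succeed. Let $Y$ consist of the connected graphs $H(w)$ with $|w|<N$ and $\rho(w)>0$. For $H\in Y$, put
$$y_H=\operatorname{aut}(H)\sum_{|w|<N,\ H(w)\cong H}\rho(w)\sum_lz_l\,g_l(w;\vec\eta).$$
By Corollary 5.3, equation (3) at this point is equation (6). Hence $F_Y\ne0$. Every monomial of $F_Y$ maps homomorphically to the graph in (5), so it avoids $\chi$.

($\Rightarrow$) Let $G\in\mathrm{Av}(\chi)$ have a nonzero coefficient, and let $Y$ be its set of components. Then $G$ is nonempty and $F_Y\ne0$. Choose a rational point at which the computation of $F_Y$ succeeds. Let $\vec\xi^{\,0}$ be the resulting scalar values, and put $\omega(H)=(\omega_j(H;\vec\xi^{\,0}))_{j\in J}$. By (3),
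$$\vec\xi^{\,0}_J\in\operatorname{span}\{\omega(H):H\in Y\}.$$

*Bounding the degree.* This span is contained in the span of the vectors $\omega(H)$ for subgraphs $H$ of $G$ of degree at most $D$. In the simple case, this follows from Theorem 4.3(1).

In the multigraph case, suppose otherwise. Then some linear functional vanishes on the second family but not on the first. A minimal subgraph of $G$ on which it is nonzero contradicts Theorem 4.3(2).

A graph with $\omega(H)\ne0$ is described by a word. We thus obtain words $w_1,\dots,w_r$ whose graphs $H(w_i)$ are subgraphs of $G$ of degree at most $D$, and whose vectors $\omega(H(w_i))$ span a space containing $\vec\xi^{\,0}_J$.

*Choosing the component.* Put $W=\#w_1\#\cdots\#w_r\#$. For every $t$ we have $G(W^t)\to G$, so $\mathcal N$ accepts $W^t$. For large $t$, an accepting run reads some copy of $W$ inside one strongly connected component $C$. For this $C$, all $\rho(w_i)$ are positive. Writing $g(w)=(g_j(w;\vec\xi^{\,0}))_{j\in J}$, we get
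$$\vec\xi^{\,0}_J\in\operatorname{span}\{\rho(w)\,g(w):w\text{ a word}\}.$$

*Bounding the length.* Let $A_b$ be the transition matrices of $\mathcal N$ restricted to $C$. The vector $\rho(w)g(w)$ is a fixed linear image of
$$(A_w\otimes T_w)(A_\#\mathbf 1\otimes\mathbf f),$$
which lies in a space of dimension at most $N$. The spans of these vectors over words of length at most $t$ increase strictly with $t$ until they become constant. So words of length less than $N$ suffice.

*Solving for the inputs.* The Gram matrix
$$B=\sum_{|w|<N}\rho(w)\,g(w)\,g(w)^{\mathsf T}$$
is a sum of positive semidefinite matrices. Its column space is therefore the span of the $g(w)$ with $|w|<N$ and $\rho(w)>0$. Choose a rational $\vec z$ with $B\vec z=\vec\xi^{\,0}_J$, put $\vec\eta=\vec\xi^{\,0}$, and keep the value of $y_\bullet$. By induction on $j$, the program $\Pi_C$ computes $\xi^0_j$. Hence it succeeds. ∎

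### 6.3 Complexity

*Proof of Theorem 2.2.* We test the condition of Lemma 6.2 modulo a prime.

The right side of (6) is a polynomial whose coefficients become integers after multiplication by $(\delta!)^{2N}$. Its degree is doubly exponential, and so is the logarithm of the sum of the absolute values of these integers.

Carry a formal numerator and denominator through $\Pi_C$, clearing denominators at each definition and exchanging the two at each inversion. There are exponentially many definitions. So all these integer polynomials again have doubly exponential degree and doubly exponential logarithmic norm.

Let $\Theta$ be the product of the numerators of the last scalar and of all inverted scalars. Over $\mathbb Q$, and over $\mathbb F_p$ for $p>\delta$, the program succeeds exactly at the points where $\Theta\neq0$.

Suppose $\Theta$ is a nonzero polynomial. A fixed nonzero coefficient has only doubly exponentially many prime divisors. So there is a prime $p$ with exponentially many bits that exceeds both $\delta$ and $\deg\Theta$ and does not divide this coefficient. Then $\Pi_C$ succeeds at a point over $\mathbb F_p$. Conversely, success over any such field shows that $\Theta\ne0$, and so gives success at a rational point.

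The algorithm enumerates $p$, a point over $\mathbb F_p$, and a state of $\mathcal N$ representing $C$. All three have exponential length. Usefulness and membership in $C$ are reachability questions on states of exponential length, so Savitch's algorithm decides them in exponential space.

The algorithm then evaluates the scalars in order and stores them. To evaluate (6), put
$$\mathbf M=\sum_bA_b\otimes T_b(\vec\xi)\otimes T_b(\vec\eta).$$
The required value is
$$\sum_{l\in J}z_l\sum_{t<N}(\mathbf 1^{\mathsf T}A_\#\otimes\mathbf e_j^{\mathsf T}\otimes\mathbf e_l^{\mathsf T})\,\mathbf M^t\,(A_\#\mathbf 1\otimes\mathbf f\otimes\mathbf f).$$
Scalars not yet computed can be set to $0$ here, since $g_j$ does not depend on them.

Indices of $\mathbf M$ have exponential length, and its entries can be computed in exponential space. An entry of a power is computed by recursive squaring, recomputing entries as needed. The recursion has depth $O(\log N)$, and each level stores a constant number of indices and field elements. The total space is exponential. ∎

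## 7. The Equational Theories

### 7.1 Bag, bag-set and real-weighted semantics

*Proof of Theorem 1.1.* For regular formulas, and hence for PCoR\* terms, Proposition 3.2 and Lemma 3.3 reduce $K$-equivalence to three instances of Theorem 2.2 of polynomial size. Unfolding a regular query gives the 2EXPSPACE upper bound.

For the lower bounds, $\mathsf 1^*$ is the diagonal matrix with entries $\infty$. So $t\mathsf 1^*$ equals $\infty$ exactly where the relational semantics of $t$ holds in the support, and it equals $0$ elsewhere. Hence $t=s$ holds for binary relations iff $t\mathsf 1^*\equiv_Ks\mathsf 1^*$. The former problem is EXPSPACE-hard [BP17, Nak25].

The same multiplication reduces containment of regular queries, written as $Q+Q'=Q'$, to $K$-equivalence. That problem is 2EXPSPACE-hard [RRV17]. ∎

**Remark 7.1.** Two natural strengthenings fail.

First, the inequational theory over $\mathbb N$ is undecidable. Terms built from $\top$, $+$ and $\cap$ express entrywise polynomial inequalities, so Hilbert's tenth problem applies, as in [IR95].

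Second, the star cannot be extended to pairs of vertices. It would then express linear context-free path queries, whose set equivalence is undecidable [BB74, Shm93]. Multiplication by $\infty$ transfers this to $K$-equivalence.

### 7.2 Trails and matrix identities

Call a formula *productive* if none of its derivations has an edgeless step. For such formulas there are two further semantics in which divergence does not occur.

Under *trail semantics*, the input is a graph. We count the matches together with a compatible injective map on edges. Thus no edge is used twice in one match, as in a Cypher pattern [F+18].

Under *rational semantics*, signed PCoR\* terms are evaluated on matrices of indeterminates, with $t^*$ read as $(\mathsf 1-t)^{-1}$. Productivity ensures that every inverted matrix is the identity at the origin. Two terms are equivalent if they give the same rational functions in every dimension.

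**Corollary 7.2.** *Equivalence of productive regular formulas under trail semantics is in EXPSPACE. So is equivalence of productive signed PCoR\* terms under rational semantics.*

*Proof.* Close the formulas as in Section 3, and let $c=c_{\varphi-\psi}$. We show that both equivalences mean $c=0$. The claim then follows from Theorem 2.2 with $\chi=0$.

Under rational semantics, the Taylor series of the difference is $\sum_Hc(H)\hom(H,\cdot)$. If it vanishes, the coefficient extraction in (2) gives $c=0$. The converse is immediate.

Under trail semantics, $c=0$ clearly implies equivalence. Suppose $c\neq0$. For a graph $H$ without isolated vertices, put
$$p_H(X)=\sum_ic(H\sqcup i\bullet)X^i.$$
This is a polynomial, because a productive formula has finitely many derivations with a given number of edges. Among the graphs $H$ with $p_H\ne0$, choose one with the fewest edges and then the most vertices.

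Evaluate both formulas on $H$ padded with isolated vertices to $X$ vertices. If $p_{H'}\ne0$, an edge-injective homomorphism from $H'$ to $H$ is bijective on edges. It is therefore surjective on vertices, and so an isomorphism by the choice of $H$. The difference of the two values is thus $\operatorname{aut}(H)\,p_H(X)$, which is nonzero for large $X$. ∎

## 8. Proof of Theorem 4.3: The Degree Theorem

### 8.1 The edges at one vertex

Fix an expansion and one of its vertices $v$. This vertex is created once, either in a body or as the junction of two consecutive bodies. At that time it has at most $2\ell$ incident edges.

Replace an incident edge that is plain, or iterated and binary. The replacement contributes at most $2\ell$ edges at $v$, since only its first and last bodies can contain $v$. All these edges have lower level, where $\Gamma$-edges have level $0$.

Now carry out the expansion, but leave every iterated unary edge at $v$ unreplaced. Then $v$ ends with at most $(2\ell)^{d+1}=\delta$ incident edges. This proves part (1).

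### 8.2 Rationality at one vertex

For part (2), give all coefficients their values from the rational vector $\vec\xi$. Let $\mathcal R$ be the ring of series, with coefficients in $\mathbb Q$, of connected graphs with one terminal, called the *root*. Multiplication glues at the root, and the unit is the rooted graph $\bullet$.

Root degrees add under multiplication. Say that a series has *degree at most $t$* if every graph in it has root degree at most $t$. Put
$$f^\bullet=\sum_Hf(H)\sum_{v\text{ a vertex of }H}(H,v)\ \in\mathcal R.$$

The edges left unreplaced in Section 8.1 are expanded independently and glued at $v$. Grouping by their labels writes $f^\bullet$ as a finite sum of terms
$$h\cdot U_1\cdots U_r,\qquad r\le\delta,\quad h\in\mathcal R\text{ of degree at most }\delta,\tag{7}$$
where the $U_i$ are iterated unary predicates. For an iterated unary predicate $U$, the series $\beta_U$ has the same form, with all $U_i$ of lower level than $U$. Moreover, $\beta_U$ has no constant term, and $(1-\beta_U)U=\beta_U$.

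**Lemma 8.1.** *For $0\le i\le d$, there is $Q_i\in\mathcal R$ with constant term $1$ such that the following have degree at most $t_i=(m\delta+1)^i-1$: the series $Q_i$, and the series $Q_iU$ for every iterated unary predicate $U$ of level at most $i$.*

*Proof.* Take $Q_0=1$. Suppose $Q_i$ is given, and let $U$ have level $i+1$. By (7), the series $Q_i^\delta\beta_U$ has degree at most $\delta(t_i+1)$. Put $N_U=Q_i^\delta(1-\beta_U)$. It has constant term $1$, and both $N_U$ and $N_UU=Q_i^\delta\beta_U$ have degree at most $\delta(t_i+1)$.

Let $Q_{i+1}=Q_i\prod_UN_U$, where $U$ ranges over the iterated unary predicates of level $i+1$. A predicate of level $i+1$ is absorbed by its own factor $N_U$, and one of lower level by $Q_i$. So all the required degrees are at most
$$t_i+m\delta(t_i+1)=t_{i+1}.\qquad∎$$

### 8.3 Minimal graphs

Put $Q=Q_d^\delta$. By (7) and Lemma 8.1, the series $Qf^\bullet$ has degree at most $\delta(t_d+1)=D$.

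Let $H$ be as in Theorem 4.3(2), and let $v$ be one of its vertices. The coefficient of $(H,v)$ in $Qf^\bullet$ is a sum over factorizations $(H,v)=H_1\cdot H_2$, with $H_1$ taken from $Q$ and $H_2$ from $f^\bullet$.

If $H_1\neq\bullet$, then $H_2$ is a proper subgraph of $H$, so its coefficient in $f^\bullet$ is zero. Only $H_1=\bullet$ remains, and $Q$ has constant term $1$. The coefficient is therefore $f(H)$ times the size of the orbit of $v$ under the automorphisms of $H$. This is nonzero, so $v$ has degree at most $D$. ∎

## 9. Conclusion

We have shown that equivalence of PCoR\* terms and of regular queries remains decidable when matches are counted, with the same complexity as for binary relations. The two main tools are a degree bound for minimal distinguishing graphs and a derivative construction that counts isomorphisms.

### Related and future work

*Derivatives.* Our derivatives follow the idea of Nakamura's derivatives on graphs [Nak17, Nak25], which extend those of Antimirov [Ant96]. Derivatives with multiplicities on words were studied by Lombardy and Sakarovitch [LS05]. Nakamura's derivatives decide whether a homomorphism exists, and they may revisit edges. Ours consume each edge once, and their closure property relies on the degree bound.

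*Weighted automata.* The length bound in Lemma 6.2 is Schützenberger's argument [Sch61]. The use of tensor squares and matrix powers comes from parallel equivalence algorithms for weighted automata [Tze96, KMOWW13]. Counting on graphs of bounded width usually goes through monadic second-order logic [CMR01]. That method yields at most exponentially many objects in the size of the graph, so it does not directly count the isomorphisms needed here.

*Bag semantics.* The counting semantics of recursion is the semiring semantics of [GKT07], and finiteness of multiplicities was studied in [MS93]. Recent work on equivalence treats nonrecursive queries that mix sets and bags [Coh26], and automated proofs of Cypher equivalences [Cyp25]. Our procedure does not cover duplicate elimination inside a query, comparisons of data values, or shortest-path semantics.

*Complexity without divergence.* Our lower bounds use the value $\infty$, so they do not apply to Corollary 7.2. We leave the exact complexity of those two problems open.

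*Other forms of recursion.* It would be interesting to treat monadic and guarded Datalog. This would require derivatives along tree decompositions and a degree theorem for algebraic series.
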